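# Routing Permutations on the Hypercube via Matchings in $n+o(n)$ Steps

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider routing via matchings on the $n$-dimensional hypercube $Q_n$. Every vertex holds one pebble, and in one step the pebbles are exchanged along the edges of a matching. The routing number $\mathrm{rt}(Q_n)$ is the least number of steps that suffices for every permutation of the pebbles. Alon, Chung and Graham [ACG94] observed that $n\le \mathrm{rt}(Q_n)\le 2n-1$, and asked whether $\mathrm{rt}(Q_n)=n+o(n)$. Li, Lu and Yang [LLY10] improved the bounds to $n+1$ and $2n-2$. To our knowledge, no upper bound with a leading constant below 2 was known. We answer the question of [ACG94] by proving that
$$\mathrm{rt}(Q_n)\le n+O\left(\frac{n}{\log^{1/6}n}\right).$$

Our first reduction uses the classical even-degree case of the recursive two-way degree-splitting that Elkin and Khuzman [EK24] used for edge-coloring. We stop the recursion while the degree is still large, and route the resulting subproblems by a different method. A second splitting recursion, applied to circulations, turns an approximate routing into an exact one.

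## 1 Introduction

### 1.1 Routing via Matchings

Let $G=(V,E)$ be a connected graph with one pebble on every vertex, and let $\pi$ be a permutation of $V$. The pebble that starts at $v$ has to end at $\pi(v)$. A *step* selects a matching of $G$ and exchanges the two pebbles on each of its edges. The *routing number* $\mathrm{rt}(G)$ is the smallest $t$ such that every $\pi$ can be realized in $t$ steps.

This parameter was introduced by Alon, Chung and Graham [ACG94]. It models a network without buffers, in which a processor communicates with one neighbor at a time. It is also the depth needed to permute qubits by swap gates on an architecture $G$. The diameter of $G$ is a lower bound on $\mathrm{rt}(G)$.

### 1.2 The Hypercube

The diameter of $Q_n$ is $n$, and the rearrangeable network of Beneš [Ben65] gives $\mathrm{rt}(Q_n)\le 2n-1$. Alon, Chung and Graham asked whether the lower bound is asymptotically tight. Li, Lu and Yang [LLY10] proved that $n+1\le\mathrm{rt}(Q_n)\le 2n-2$ for $n\ge3$.

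The same factor of 2 arises in store-and-forward packet routing, where the scheme of Valiant and Brebner [VB81] sends each packet through a random intermediate vertex. In that model Vöcking [Vöc01] achieved $n+o(n)$ steps. His model, however, lets a vertex hold many packets and use all its edges at once. In routing via matchings every vertex holds exactly one pebble at all times, and a pebble advances only by pushing another one in the opposite direction. Hence the result of [Vöc01] does not bound $\mathrm{rt}(Q_n)$.

We prove that $\mathrm{rt}(Q_n)\le n+O(n/\log^{1/6}n)$ (Theorem 5). This determines the routing number of the hypercube asymptotically. Its exact value remains open, and we have not optimized the error term. Table 1 compares the bounds.

| Reference | Number of steps | Model |
|---|---|---|
| [Vöc01] | $n+o(n)$ | Store-and-forward |
| [Ben65], [ACG94] | $2n-1$ | Matchings |
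| [LLY10] | $2n-2$ | Matchings |
| **New** | $n+O(n/\log^{1/6}n)$ | Matchings |
| [LLY10], lower bound | $n+1$ | Matchings |

*Table 1: Previous and new bounds for routing a worst-case permutation on $Q_n$.*

### 1.3 Technical Overview

A *two-way degree-splitting* colors the arcs of a digraph red and blue, so that both the incoming and the outgoing arcs of each vertex are divided evenly. Elkin and Khuzman [EK24] apply it recursively, stop early, and pass the pieces to an algorithm designed for them. The rounding errors of different levels do not accumulate. For regular digraphs, running this recursion down to degree 1 is the classical way to set a Beneš network [Wak68], and it costs two steps per dimension.

We split for only $o(n)$ levels. Each remaining piece is a routing problem on a slightly smaller cube with $h$ pebbles on every vertex, where $h$ is superpolynomial in $n$. If these $h$ pebbles occupied a subcube, permuting them would take $\Omega(\log h)$ steps. We place them on a product of vertex neighborhoods instead, where $O(\log h/\log n)$ steps suffice. We can therefore rearrange them often. Between two rearrangements, each of the $h$ layers is translated by its own short vector. This moves all pebbles at almost full speed, provided that the demand for every vector is nearly the same at all vertices.

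Next we need walks of length $n+o(n)$ that generate such a uniform demand. A walk through a random intermediate vertex typically has the right length. We cannot just discard the atypical intermediate vertices, since they may account for almost all the traffic through some vertex at some time. Instead, a pebble follows its random walk until it is about to miss its deadline, and then heads directly to its destination. A volume comparison shows that the diverted pebbles form an exponentially small part of the expected traffic at *every* vertex and time.

Finally, the demands are only approximately equal, so a few pebbles fall off their planned walks. We periodically put them back. Doing so displaces other pebbles along a circulation, whose cycles may be very long. By recursive splitting we express this circulation as a sum of 4-cycles with small coefficients, and we rotate all these 4-cycles in parallel. Here it is essential that the splitting errors do not accumulate.

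### 1.4 Related Work

Routing numbers of trees were studied in [ACG94, Zha99], and those of expanders in [ACG94, Nen23]. The three-phase scheme for Cartesian products appears in [BA91, ACG94]. Splitting along closed trails was used for edge-coloring by Gabow [Gab76]. Writing a permutation as a product of two involutions is a standard device in this area [ACG94]. Our partition into neighborhoods comes from the Hamming code, and Lemma 3 is an integer form of dimension exchange [Cyb89]. Random intermediate vertices are due to [VB81], and choosing them so that the walks stay short is due to [Vöc01], which uses a different rule.

### 1.5 Structure of the Paper

Section 2 fixes the notation and the parameters. Section 3 reduces the problem to a cube with many pebbles per vertex. Section 4 shows how to relocate a sparse set of pebbles exactly. Section 5 constructs the walks and the routing. Some standard proofs are deferred to Appendix A.

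## 2 Preliminaries

We identify the vertices of $Q_m$ with $\mathbb F_2^m$. We write $e_i$ for a unit vector, $|x|$ for the Hamming weight, and $d(x,y)=|x+y|$. Logarithms are to base 2.

Until the proof of Theorem 5, $n$ is even and sufficiently large. Let $K$ be the power of two in $[\sqrt n,2\sqrt n)$, and set
$$R=\lfloor\log^{1/6}n\rfloor,\quad L=R^2,\quad q=28R+60,\quad s=qK,\quad m=n-s,\quad h=K^q .$$
Then $m$ is even, $s=O(R\sqrt n)$, and $\sqrt h$ is an integer. Moreover,
$$\sqrt h\ge n^{7R+15},\qquad \log h=O(R\log n). \tag{1}$$

**Definition 1 (Stacked cube).** The *stacked cube* has the positions $Q_m\times[h]$, with one pebble on each. A pebble on $(v,i)$ is at *node* $v$ and in *layer* $i$. A *move* performs one routing step of $Q_m$ in each layer, possibly with different matchings in different layers. A *shuffle* permutes the $h$ pebbles of each node arbitrarily.

**Definition 2 (Relocation).** A *relocation* assigns a target node to each pebble of the stacked cube, so that every node is the target of exactly $h$ pebbles. It is *realized* when all pebbles are at their target nodes, in arbitrary layers.

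We use two known results.

**Theorem 1 (Known tools).**

1. [Hax01] Suppose that the vertices of a graph with maximum degree at most $\Delta\ge1$ are partitioned into classes of size at least $2\Delta$. Then some independent set contains a vertex from every class.
2. (Bernstein's inequality.) If $S$ is a sum of independent indicator variables with $\mathbb E S=\mu$, then $\Pr[|S-\mu|\ge u]\le 2\exp\left(-\frac{u^2}{2\mu+2u/3}\right)$ for every $u>0$.

## 3 Reduction to the Stacked Cube

### 3.1 Recursive Two-Way Degree-Splitting

We need the even-degree case of the splitting of [EK24]. Loops and parallel arcs are allowed. The next lemma and its corollary are proved in Appendix A.

**Lemma 1 (Two-way degree-splitting).** Suppose that all indegrees and outdegrees of a digraph are even. Then its arcs can be colored red and blue so that exactly half of the incoming arcs and exactly half of the outgoing arcs of every vertex are red.

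**Corollary 1 (Three phases).**

1. Let $A,B$ be finite sets, where $|A|$ is a power of two, and partition $A$ into cells of equal size. Every permutation of $A\times B$ equals $\gamma\circ\beta\circ\alpha$, where the permutations $\alpha,\gamma$ preserve the $B$-coordinate, and $\beta$ maps $Z\times B$ onto itself for every cell $Z$.
2. If $|A_1|,\dots,|A_j|$ are powers of two, then every permutation of $A_1\times\dots\times A_j$ is a product of $2j-1$ permutations that each change only one coordinate. These coordinates are $1,2,\dots,j,\dots,2,1$, in this order.
3. For all $j\ge1$ we have $\mathrm{rt}(Q_j)\le2j-1$ and $\mathrm{rt}(Q_{j+1})\le \mathrm{rt}(Q_j)+2$.

### 3.2 Implementing a Shuffle

Index the coordinates of $Q_K$ by the elements of $\mathbb F_2^{\log K}$. The *syndrome* of $x\in Q_K$ is $\sum_{i:x_i=1}i$. A vertex $x$ with syndrome $i$ has exactly one neighbor with syndrome zero, namely $x+e_i$. Hence the open neighborhoods of the vertices with syndrome zero partition $Q_K$ into sets of size $K$. We call these sets *switches*.

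**Lemma 2 (Routing inside switches).** A permutation of $Q_K$ that maps every switch onto itself can be routed in 700 steps.

*Proof.* A cyclic permutation is a product of two reflections. It therefore suffices to route, in 350 steps, a family of disjoint transpositions, each inside a switch.

Consider a transposition $\{c+e_i,c+e_j\}$, where $c$ has syndrome zero. For each $l\notin\{i,j\}$ it has the *candidate path*
$$c+e_i,\quad c+e_i+e_l,\quad c+e_l,\quad c+e_j+e_l,\quad c+e_j .$$
Seven steps on this path exchange its end pebbles and restore the three inner ones. Indeed, four steps carry the first pebble to the end, and three more carry the formerly last pebble to the beginning.

Fix a vertex $v$, and count the candidate paths through it.

- It is an end of at most $K$ of them.
- It is the second or fourth vertex of at most $K$ of them, since for each $l$ the vertex $v+e_l$ belongs to at most one transposition.
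- It is the middle vertex of at most $K/2$ of them, since it determines $c$ and $l$.

Thus every candidate path meets at most $25K/2$ others.

Form a graph whose vertices are the triples (transposition, candidate path, time slot in $[50]$). Two triples of different transpositions are adjacent if their slots are equal and their paths meet. The maximum degree is at most $25K/2$, and each transposition has $50(K-2)\ge25K$ triples. By Theorem 1(1), we can select one triple per transposition so that the paths in each slot are vertex-disjoint. We execute the 50 slots one after another, using seven steps for each. ∎

**Theorem 2 (Simulation).** Suppose that every relocation can be realized by $a$ moves and $b$ shuffles, and that the order in which moves and shuffles are interleaved does not depend on the relocation. Then $\mathrm{rt}(Q_n)\le a+1400\,q\,b+4s$.

*Proof.* Write $Q_n=Q_s\times Q_m$ and $Q_s=(Q_K)^q$. Partition $Q_s$ into *cells*, each a product of $q$ switches. Every cell $Z$ has $h$ vertices, so $Z\times Q_m$ is a copy of the stacked cube.

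Decompose the given permutation as $\gamma\circ\beta\circ\alpha$ by Corollary 1(1). By Corollary 1(3), $\alpha$ takes at most $2s$ steps. In each copy of the stacked cube, $\beta$ defines a relocation, and we realize all these relocations simultaneously. Afterwards every pebble has its final $Q_m$-coordinate, and $2s$ further steps finish the routing.

A simultaneous move in all copies is one step of $Q_n$. A simultaneous shuffle permutes each cell of each copy of $Q_s$. By Corollary 1(2), it is a product of $2q-1$ permutations, each of which changes just one of the $q$ factors and preserves its switches. By Lemma 2, each of them takes 700 steps. ∎

## 4 Sparse Relocations

### 4.1 Splitting Flows

A *flow* on $Q_m$ is an integer function $\varphi$ on ordered pairs of adjacent nodes with $\varphi(u,v)=-\varphi(v,u)$. Its *outflow* at $u$ is $\sum_v\varphi(u,v)$. It is a *circulation* if all outflows are zero. A *square* is a 4-cycle of $Q_m$. We identify an oriented square with the unit circulation along it. In this section $C$ is a positive integer, and Lemmas 3 and 4 hold in every dimension.

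**Lemma 3 (Balancing flow).** Let $b:Q_m\to\mathbb Z$ satisfy $\sum_v b(v)=0$ and $|b|\le C$. Then there is a flow $\varphi$ with outflow $b$ and $|\varphi|\le2C$.

*Proof.* We use induction on $m$. The case $m=0$ is trivial. Let $b_0,b_1$ be the restrictions of $b$ to the two facets defined by the last coordinate, viewed as functions on $Q_{m-1}$.

The function $b_0+b_1$ has sum zero, so it has an even number of odd values. Obtain $b'_0$ from $(b_0+b_1)/2$ by rounding half of the non-integer values up and the others down. Let $b'_1=b_0+b_1-b'_0$. Both functions have sum zero and absolute values at most $C$.

Send $b_0(v)-b'_0(v)$ units from $(v,0)$ to $(v,1)$. The outflows that are still required in the two facets are $b'_0$ and $b'_1$, and the induction hypothesis supplies them. ∎

**Lemma 4 (Decomposition into squares).** A circulation $\varphi$ on $Q_m$ with $|\varphi|\le C$ is the sum of a multiset of oriented squares, in which every square occurs at most $2C$ times.

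*Proof.* We use induction on $m$. For $m\le1$ we have $\varphi=0$. Otherwise, let $\varphi_0,\varphi_1$ be the restrictions of $\varphi$ to the two facets, viewed as flows on $Q_{m-1}$. Their sum $\psi$ is a circulation with $|\psi|\le2C$.

Every node is incident to an even number of edges on which $\psi$ is odd. Orient these edges along closed trails. This gives a circulation $\omega$ that equals $\pm1$ on them and vanishes elsewhere. Then
$$\psi_0=(\psi+\omega)/2\qquad\text{and}\qquad\psi_1=(\psi-\omega)/2$$
are integer circulations. An odd value of $|\psi|$ is at most $2C-1$, so $|\psi_0|,|\psi_1|\le C$.

For each edge $uv$ of $Q_{m-1}$, subtract from $\varphi$ the oriented square $(u,0),(v,0),(v,1),(u,1)$ with the coefficient $\varphi_0(u,v)-\psi_0(u,v)$. This coefficient has absolute value at most $2C$. The result is a circulation whose restrictions to the facets are $\psi_0$ and $\psi_1$. These are circulations themselves, so no flow remains between the facets. Apply the induction hypothesis in each facet. The squares it uses are distinct from those that cross between the facets. ∎

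### 4.2 The Repair Procedure

Let $(v_0,\dots,v_j)$ be a simple path of $Q_m$, with a designated pebble at each of its nodes. To *shift* the path means to bring the pebble of $v_0$ to $v_j$, and the pebble of $v_i$ to $v_{i-1}$ for every $i\ge1$.

**Claim 1 (Parallel shifts).** Consider a multiset of simple paths with at most $\ell$ edges each, whose designated pebbles are all distinct. Suppose that every node lies on at most $h/(\ell+1)$ paths. Then one shuffle and $\ell$ moves shift all the paths, and leave all other pebbles at their nodes.

*Proof.* Each path meets fewer than $h$ others. We can therefore assign layers greedily, so that intersecting paths get different layers. The shuffle puts the designated pebbles of each path into its layer. We then exchange along the edges of each path, from the first edge to the last. ∎

Consider a relocation. A pebble that is not at its target is *misplaced*. Suppose that every misplaced pebble is given a simple path to its target, and that every node lies on at most $C$ of these paths.

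> **Algorithm 1: Procedure Repair**
> 1. Let $\varphi$ be the sum of the unit flows along the given paths.
> 2. Shift the given paths. On each path designate its misplaced pebble at the first node, and correctly placed pebbles at the other nodes.
> 3. Decompose $\varphi$ by Lemma 4. For each oriented square $(a,b,c,d)$ of the decomposition, shift the path $(d,c,b,a)$, designating pebbles that are currently at their targets.
> 4. On each edge, pair up the pebbles that have to cross it in opposite directions, and exchange each pair.

**Theorem 3 (Properties of Procedure Repair).** Suppose that the given paths have at most $\ell\le m$ edges each, and that $4m^2C\le h$. Then Procedure Repair realizes the relocation with three shuffles and $\ell+4$ moves, interleaved in an order that depends only on $\ell$.

*Proof.* Every node holds $h$ pebbles and is the target of $h$ pebbles. Hence equally many paths start and end at it, and $\varphi$ is a circulation. Clearly $|\varphi|\le C$.

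Line 2 designates at most $C$ pebbles per node, including all the misplaced ones. By Claim 1 it takes one shuffle and $\ell$ moves. The originally misplaced pebbles are now at their targets. For each arc $(u,v)$ of each path, one other pebble is now at $u$ and has the target $v$. There are at most $C$ such pebbles per node, and their required crossings sum to $\varphi$.

In line 3 every node lies on at most $\binom m2\cdot2C\le m^2C$ squares, counted with multiplicity. It holds at least $h-C\ge m^2C$ correctly placed pebbles. By Claim 1, this line takes one shuffle and three moves. It advances four pebbles by one edge around each square. The crossings that would return these pebbles sum to $-\varphi$.

Now every misplaced pebble is adjacent to its target, and all required crossings sum to zero. So the pairing in line 4 exists. A node holds at most $C+m^2C\le h/2$ misplaced pebbles. By Claim 1, line 4 takes one shuffle and one move. ∎

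## 5 Routing in $n+o(n)$ Steps

Fix an arbitrary relocation. Denote the initial node of a pebble $p$ by $x_p$, and its target by $y_p$. Every node occurs exactly $h$ times as $x_p$ and exactly $h$ times as $y_p$.

### 5.1 Short Walks with Uniform Traffic

Let
$$g=\lceil m/R\rceil,\qquad H=m/2+3g,\qquad \theta=(m+1)\,e^{-g(g-1)/m}.$$
For large $n$ we have $H\le m$ and $\theta\le e^{-m/(2R^2)}$. Let $V(j)=\sum_{i\le j}\binom mi$, with $V(j)=0$ for $j<0$. We show in Appendix A that
$$V(a-g)\le\theta\binom ma\qquad\text{for all integers }0\le a\le m/2. \tag{2}$$

A node $z$ is *central* for $x$ if $|d(x,z)-m/2|\le g$. By (2) with $a=m/2$, a uniformly random $z$ fails to be central for $x$ with probability at most $2\theta$.

A *random geodesic* from $u$ to $v$ flips the coordinates in which they differ in a uniformly random order, one per time unit, and then stays at $v$. A pair $(v,t)$ is *critical* for $y$ if
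$$d(v,y)+t\ge2H-1 .$$
Along a walk that traverses at most one edge per time unit, the left-hand side grows by 0, 1 or 2 in each unit. In particular, a walk that has become critical stays critical.

The following procedure produces a walk $W_0,\dots,W_{2H}$ from $x$ to $y$.

> **Algorithm 2: Procedure Walk$(x,y)$**
> 1. Choose $z\in Q_m$ uniformly. Given $z$, let $X$ and $Y$ be independent random geodesics from $x$ to $z$ and from $y$ to $z$.
> 2. If $z$ is central for both $x$ and $y$, set $W_t=X_t$ and $W_{2H-t}=Y_t$ for $0\le t\le H$.
> 3. If $z$ is central only for $x$, let $\sigma$ be the first time $t\le H$ at which $(X_t,t)$ is critical for $y$. If there is no such time, let $\sigma=H$. Follow $X$ until time $\sigma$, and then follow a fresh random geodesic to $y$. We call this a *forward detour*.
> 4. If $z$ is central only for $y$, perform line 3 with $(x,X)$ and $(y,Y)$ interchanged, and reverse the walk by $t\mapsto2H-t$. We call this a *backward detour*.
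> 5. If $z$ is central for neither, fail.

The pair $(x,0)$ is not critical. Hence $d(X_\sigma,y)+\sigma\le2H$ in line 3, and a detour arrives on time. In line 2, for every $t\le H$ we have
$$d(X_t,y)+t\le \big(d(X_t,z)+t\big)+d(z,y)\le H+m/2+g<2H-1,$$
so $X$ is not critical at any of these times.

We write $\Pr_p$ for probabilities in Walk$(x_p,y_p)$, and $\mathcal E$ for the event that $z$ is central for $x_p$. For $t\le H$, let $B_t$ be the number of nodes $y$ for which $(v,t)$ is critical. This number does not depend on $v$, and equals $V(t-6g+1)$.

**Claim 2 (Spread).** For every pebble $p$, node $v$ and time $t\le H$, we have $B_t\cdot\Pr_p[\mathcal E,\ X_t=v]\le\theta$.

*Proof.* Condition on $d(x_p,z)=\ell$, where $|\ell-m/2|\le g$. Then $X_t$ is uniform on the sphere of radius $a=\min\{t,\ell\}$ around $x_p$. So it equals $v$ with probability at most $1/\binom ma$.

Let $a'=\min\{a,m-a\}$. If $a=t\le m/2$, then $t-6g+1\le a'-g$. Otherwise $|a-m/2|\le g$, and
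$$t-6g+1\le m/2-3g+1\le a'-g .$$
In both cases (2) gives $B_t\le V(a'-g)\le\theta\binom ma$. ∎

**Lemma 5 (Exceptional traffic).** For every node $v$ the following hold.

1. For $t\le H$: $\ \frac1h\sum_p\Pr_p[\mathcal E,\ X_t=v,\ (v,t)\text{ is critical for }y_p]\le\theta$.
2. For $t\le2H$: $\ \frac1h\sum_p\Pr_p[\text{forward detour},\ \sigma\le t,\ W_t=v]\le(m+1)^2\theta$.

*Proof.* (1) Only $hB_t$ pebbles can contribute to the sum. Apply Claim 2 to each of them.

(2) Fix a time $t_0\le\min\{t,H\}$ and a distance $b$. We first show that, for every pebble $p$ and every node $u$ with $d(u,y_p)=b$,
$$\Pr\nolimits_p[\text{forward detour},\ \sigma=t_0,\ X_{t_0}=u]\le\theta\Big/\binom mb. \tag{3}$$
If $(u,t_0)$ is critical for $y_p$, then $\binom mb\le B_{t_0}$, and (3) follows from Claim 2. Otherwise, the event requires that $t_0=H$, that $z=u$, and that $u$ is not central for $y_p$. Its probability is then at most $2^{-m}$, while $\binom mb\le V(m/2-g)\le\theta\,2^m$. This proves (3).

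By (3), the contribution of the pair $(t_0,b)$ is at most $\theta$ times the corresponding quantity in the following experiment. Every pebble $p$ starts at time $t_0$ from a uniformly random node at distance $b$ from $y_p$, and follows a random geodesic to $y_p$.

In this experiment the position of $p$ at time $t$ is $y_p+U$, where the distribution of $U$ does not depend on $p$. Every node is the target of $h$ pebbles, so $\frac1h\sum_p\Pr[y_p+U=v]=1$. Summing over the at most $(m+1)^2$ pairs $(t_0,b)$ completes the proof. ∎

Independently for each pebble $p$, let $W^p$ be the output of Walk$(x_p,y_p)$, conditioned on not failing.

**Lemma 6 (Uniform traffic).** Let $t<t'$ both lie in $[0,H]$, or both lie in $[H,2H]$. There is a probability distribution $\lambda$ on the vectors of weight at most $t'-t$ such that, for all $w,D\in Q_m$, the quantity
$$N(w,D)=\frac1h\sum_p\Pr\big[W^p_t=w,\ W^p_{t'}=w+D\big]$$
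satisfies $|N(w,D)-\lambda(D)|\le3(m+1)^2\theta$.

*Proof.* The construction is symmetric under reversing time and interchanging initial nodes with targets. So assume that $t'\le H$.

The distribution of the process $(X_j+x_p)_j$ does not depend on $p$. Let $\lambda$ be the distribution of $X_t+X_{t'}$. Every node is the initial node of $h$ pebbles, and hence
$$\frac1h\sum_p\Pr\nolimits_p[X_t=w,\ X_{t'}=w+D]=\lambda(D). \tag{4}$$

Define $N'$ like $N(w,D)$, but without the conditioning, so that failed executions contribute nothing. If $\mathcal E$ holds and $X$ is not critical before time $t'$, then $W$ agrees with $X$ up to time $t'$. These outcomes contribute equally to $N'$ and to (4).

The other outcomes counted in (4) are of two kinds.

- The event $\mathcal E$ fails. By the translation invariance used for (4), these outcomes contribute at most $2\theta$.
- The event $\mathcal E$ holds, and $X$ is critical before time $t'$, and so also at time $t'$. By Lemma 5(1) at $(w+D,t')$, these outcomes contribute at most $\theta$.

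The other outcomes counted in $N'$ are also of two kinds.

- Forward detours with $\sigma<t'$. By Lemma 5(2), they contribute at most $(m+1)^2\theta$.
- Backward detours. In reversed time, $t'$ becomes $2H-t'\ge H\ge\sigma$. So the mirror image of Lemma 5(2) bounds their contribution by $(m+1)^2\theta$.

Therefore $-3\theta\le N'-\lambda(D)\le2(m+1)^2\theta$, and in particular $N'\le2$. Every execution fails with probability at most $2\theta$. Hence $N'\le N(w,D)\le N'/(1-2\theta)\le N'+8\theta$, and the lemma follows. ∎

### 5.2 Balanced Plans

Let $k=R^6\le\log n$. Partition the coordinates of $Q_m$ into $\lceil m/k\rceil$ *blocks* of size at most $k$. A *hop* is a vector of weight at most $L$ that is supported in one block. In particular, zero and all unit vectors are hops. The number $T$ of hops satisfies $T\le\lceil m/k\rceil2^k\le n^2$.

**Definition 3 (Balanced plan).** A *plan* with $J$ *periods* assigns to each pebble $p$ hops $\tau_1(p),\dots,\tau_J(p)$ with sum $x_p+y_p$. The *planned node* of $p$ after $j$ periods is $x_p+\tau_1(p)+\dots+\tau_j(p)$. Let $c_j(v,\tau)$ be the number of pebbles whose planned node after $j-1$ periods is $v$ and whose $j$-th hop is $\tau$. The plan is *balanced* if for every $j$ there are nonnegative reals $\kappa_j(\tau)$ with $\sum_\tau\kappa_j(\tau)=h$ such that
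$$|c_j(v,\tau)-\kappa_j(\tau)|\le M:=n\sqrt h\qquad\text{for all }v,\tau .$$

**Lemma 7 (Existence of a short balanced plan).** There is an integer $J$, divisible by $R$ and depending only on $n$, such that $JL\le m(1+O(1/R))$ and every relocation has a balanced plan with $J$ periods.

*Proof.* Let $r=\lceil m/R^3\rceil$. Cut each of $[0,H]$ and $[H,2H]$ into $\lceil H/r\rceil$ intervals of length at most $r$, called *epochs*.

Every vector $D$ with $|D|\le r$ is a sum of $\Lambda=\lceil r/L\rceil+\lceil m/k\rceil$ hops. To see this, cut the support of $D$ in each block into pieces of size $L$ and at most one smaller piece, and pad with zero hops. Fix such a representation $D=D_1+\dots+D_\Lambda$ for each $D$.

An epoch $[t,t']$ gives rise to $\Lambda$ periods. In them, pebble $p$ uses the hops that represent $W^p_t+W^p_{t'}$. After the last epoch we append fewer than $R$ periods of zero hops, so that $R$ divides $J$. These extra periods are exactly balanced. Since $\Lambda L\le r+m/R^4+2L=r(1+O(1/R))$, we get
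$$JL\le(2H+2r)(1+O(1/R))+RL=m(1+O(1/R)).$$

Let period $j$ be the $i$-th period of the epoch $[t,t']$, and take $N$ and $\lambda$ from Lemma 6. Set $\kappa_j(\tau)=h\sum_{D:D_i=\tau}\lambda(D)$, where $D$ ranges over the vectors of weight at most $r$. These numbers sum to $h$, and
$$\mathbb E\,c_j(v,\tau)=h\sum_{D:D_i=\tau}N(v+D_1+\dots+D_{i-1},\,D).$$
Consequently,
$$|\mathbb E\,c_j(v,\tau)-\kappa_j(\tau)|\le3h\,V(r)\,(m+1)^2\,\theta\le1 .$$
The last inequality holds for large $n$, because $\ln V(r)\le r\ln(em/r)=O(m\ln R/R^3)$ and $\ln h=O(R\log n)$, whereas $\ln\theta\le-m/(2R^2)$.

The count $c_j(v,\tau)$ is a sum of independent indicators with mean at most $2h$, and $M\le h$. By Theorem 1(2), it deviates from its mean by $M/2$ or more with probability at most $2e^{-n^2/20}$. There are at most $n^32^n$ triples $(j,v,\tau)$. By the union bound, the plan is balanced with positive probability. ∎

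### 5.3 The Routing Algorithm

Fix a balanced plan. Group its periods into $J/R$ *stages* of $R$ periods each, and let
$$M_i=n^{7i+5}\sqrt h\qquad(0\le i\le R).$$
The plan may assign slightly more or fewer than $h$ pebbles to a node. We first correct this at the boundaries between stages.

**Claim 3 (Checkpoints).** For every stage boundary, one can assign a *checkpoint* node to each pebble so that the following hold.

1. Every node is the checkpoint of exactly $h$ pebbles.
2. The checkpoint of a pebble is equal or adjacent to its planned node.
3. Among the pebbles for which these two nodes differ, at most $M_0$ have any given planned node, and at most $M_0$ have any given checkpoint.

At the first and the last boundary, the checkpoints are $x_p$ and $y_p$, respectively.

*Proof.* At the first and the last boundary we use the planned nodes. At any other boundary, let $h+b(v)$ pebbles be planned at $v$. Then $\sum_vb(v)=0$. Summing the inequality of Definition 3 over all hops gives $|b|\le TM$.

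Lemma 3 yields a flow $\varphi$ with outflow $b$ and $|\varphi|\le2TM$. Whenever $\varphi(u,v)>0$, assign the checkpoint $v$ to $\varphi(u,v)$ of the pebbles planned at $u$. The checkpoint of every other pebble is its planned node.

At most $2mTM\le M_0$ pebbles are reassigned from or to any node. By (1) we have $M_0\le h-TM$, so the reassigned pebbles can be chosen distinct. ∎

The next procedure starts with all pebbles at their checkpoints. It brings them to the checkpoints of the following boundary.

> **Algorithm 3: Procedure Stage**
> 1. Mark exactly those pebbles that are not at their planned nodes.
> 2. For $i=0,\dots,R-1$, with $j$ denoting the next period:
>    - (a) Label every layer by a hop, so that each hop $\tau$ labels at least $\max\{M_i,\ \kappa_j(\tau)-TM_i\}$ layers.
>    - (b) Shuffle every node as follows. Put each marked pebble $p$ into a layer labeled $\tau_j(p)$. Do the same for the unmarked pebbles, as long as such a layer is free. Put the remaining pebbles into the remaining layers, and mark them.
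>    - (c) Translate every layer by its label.
> 3. Apply Procedure Repair, with the next checkpoints as targets. The path of a misplaced pebble flips the required coordinates in increasing order.

### 5.4 Analysis of the Algorithm

**Lemma 8 (Marked pebbles).** Line 2 is well defined, and after $i$ of its iterations every node holds at most $M_i$ marked pebbles. Every unmarked pebble is at its planned node. The node of a marked pebble differs from its planned node by a sum of two hops.

*Proof.* We use induction on $i$. For $i=0$ the statement follows from Claim 3. Assume that it holds for some $i<R$.

By (1) we have $TM_i\le h$. The integers $M_i+\lfloor\kappa_j(\tau)(1-TM_i/h)\rfloor$ sum to at most $h$. Each of them is at least $\max\{M_i,\kappa_j(\tau)-TM_i\}$. So the labeling in line 2(a) exists.

Every hop labels at least $M_i$ layers. Hence all previously marked pebbles receive their planned hops, and their offsets from the plan do not change. A newly marked pebble was at its planned node, and takes some hop $\tau'$ instead of $\tau_j(p)$. Its offset becomes $\tau'+\tau_j(p)$. The pebbles that remain unmarked follow the plan.

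At any node, at most $\kappa_j(\tau)+M$ unmarked pebbles and at most $M_i$ marked pebbles ask for the hop $\tau$. So at most $M+M_i+TM_i\le(T+2)M_i$ of them are refused. After line 2(b), the node therefore holds at most $M_i+T(T+2)M_i=(T+1)^2M_i$ marked pebbles.

In line 2(c), every node receives its pebbles from at most $T$ nodes. It then holds at most $T(T+1)^2M_i\le n^7M_i=M_{i+1}$ marked pebbles. ∎

**Theorem 4 (Properties of Procedure Stage).** Procedure Stage brings every pebble to its next checkpoint. It uses $R+3$ shuffles and $RL+2L+5$ moves, interleaved in an order that does not depend on the relocation.

*Proof.* Translating a layer by a unit vector is one step along a perfect matching. Hence each iteration of line 2 takes one shuffle and $L$ moves, where we pad with empty matchings.

A pebble that is misplaced in line 3 is either marked, or is at its planned node and has a different checkpoint. By Lemma 8 and Claim 3, every node holds at most $M_R+M_0\le2M_R$ such pebbles. The displacement that such a pebble needs is a sum of two hops and a vector of weight at most 1. So there are at most $T^3$ possible displacements, and each has weight at most $\ell=2L+1$.

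Consider the paths through a fixed node $v$. The displacement of a path and the position of $v$ on it determine its first node. Thus $v$ lies on at most $C=2(m+1)T^3M_R$ paths. By (1),
$$4m^2C\le n^{10}M_R=n^{7R+15}\sqrt h\le h .$$
Theorem 3 applies, and line 3 takes three shuffles and $2L+5$ moves. ∎

We can now derive the main result.

**Theorem 5 (Routing number of the hypercube).** For $n\ge2$,
$$n\le\mathrm{rt}(Q_n)\le n+O\left(\frac n{\log^{1/6}n}\right).$$

*Proof.* The lower bound is the diameter. For the upper bound, by Corollary 1(3) we may assume that $n$ is even and sufficiently large.

Given a relocation, take the plan of Lemma 7 and the checkpoints of Claim 3, and run Procedure Stage $J/R$ times. By Theorem 4 this realizes the relocation, with a fixed interleaving of moves and shuffles. Theorem 2 gives
$$\mathrm{rt}(Q_n)\le\frac JR\Big(RL+2L+5+1400\,q\,(R+3)\Big)+4s .$$
Since $L=R^2$ and $q=O(R)$, the expression in parentheses is $RL(1+O(1/R))$. By Lemma 7,
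$$\mathrm{rt}(Q_n)\le JL\,(1+O(1/R))+O(R\sqrt n)\le n+O(n/R).$$
Substituting $R=\lfloor\log^{1/6}n\rfloor$ completes the proof. ∎

## Appendix A: Some Proofs from Sections 3 and 5

*Proof of Lemma 1.* At every vertex, pair up the incoming arcs, and separately pair up the outgoing arcs. This defines two perfect matchings on the set of arcs. Their union, taken with multiplicity, consists of even cycles. These cycles are closed alternating-directions paths in the sense of [EK24]. Color each cycle alternately. Then the two arcs of every pair get different colors. ∎

*Proof of Corollary 1.* (1) Form a digraph on $B$ with one arc for each pebble, leading from its initial $B$-coordinate to its final one. All indegrees and outdegrees equal $|A|$.

The number of cells divides $|A|$, so it equals $2^t$ for some $t$. Applying Lemma 1 recursively for $t$ levels yields one subdigraph for each cell $Z$. In it, all indegrees and outdegrees equal $|Z|$.

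For each $b\in B$, let $\alpha$ put the $|Z|$ pebbles of this subdigraph that start at $b$ on $Z\times\{b\}$. Let $\beta$ put the $|Z|$ pebbles of this subdigraph that end at $b$ on $Z\times\{b\}$. Finally, let $\gamma$ correct the $A$-coordinates.

(2) Apply (1) with $A=A_1$ and cells of size one. Then apply induction to the restriction of $\beta$ to each set $\{a\}\times A_2\times\dots\times A_j$.

(3) A permutation of a hypercube that changes only one fixed coordinate is a single step. The first inequality now follows from (2). The second follows from (1) with $|A|=2$ and cells of size one. ∎

*Proof of inequality (2).* We may assume that $a\ge g$. For $0\le i<g$ we have
$$\binom m{a-i-1}\Big/\binom m{a-i}=\frac{a-i}{m-a+i+1}\le1-\frac{2i}m\le e^{-2i/m}.$$
Multiplying these inequalities gives $\binom m{a-g}\le e^{-g(g-1)/m}\binom ma$. The binomial coefficients increase up to $m/2$, and so $V(a-g)\le(m+1)\binom m{a-g}\le\theta\binom ma$. ∎
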